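# Double point classes and Whitney's embedding theorem for solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solenoid is the inverse limit of a tower of finite coverings of closed $n$–manifolds. Every stage of the tower embeds in $\mathbb R^{2n}$, but the limit need not. We decide for every solenoid of dimension $n\ge 3$ whether it does. The answer is always positive unless $n$ or $n+1$ is a power of $2$. In these exceptional dimensions it is given by the parities of the covering degrees and by characteristic numbers of the stages and of their double point manifolds.

In particular, all homogeneous solenoids of dimension $n \ge 3$ embed when $n$ is not a power of $2$, while some solenoid built from hyperbolic $3$–manifolds does not embed in $\mathbb R^6$. In dimension two our results are partial. They include an embedding of the universal hyperbolic solenoid in $\mathbb R^4$.

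## 1 Introduction

In this paper we determine to what extent Whitney's embedding theorem survives the passage to an inverse limit along covering maps.

Consider a tower
$$M_0\xleftarrow{\ p_0\ }M_1\xleftarrow{\ p_1\ }M_2\longleftarrow\cdots \tag{1.1}$$
of closed connected smooth $n$–manifolds and smooth coverings of finite degrees $d_i\ge2$. Its inverse limit $X$ is called a *solenoid* (cf McCord [Mc]; we do not require the coverings to be regular). Like every $n$–dimensional compactum, $X$ embeds in $\mathbb R^{2n+1}$. Each $M_i$ embeds already in $\mathbb R^{2n}$ (cf Whitney [W]).

**Question.** When does $X$ embed in $\mathbb R^{2n}$? In which dimensions is this always the case?

For $n=1$ it never does. In higher dimensions the question has been studied for inverse limits of manifolds in general. By work of Akhmetiev the answer is positive if the $M_i$ are stably parallelizable and $n\ne1,2,3,7$ (cf Melikhov [Me]). Melikhov and Shchepin [MS, Theorem 2.2] showed that a van Kampen class decides the embeddability of any compactum of dimension $n>3$. They deduced positive results for limits which are locally acyclic mod $2$ [MS, Corollary 2.14], but no solenoid has this property.

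On the negative side, Duvall and Husch [DH] found nonembeddable solenoids for $n=2^k$. For $n=2^k-1$ Akhmetiev constructed a nonembeddable limit of disconnected manifolds (cf [MS, Example 2.15]).

Our answer involves double points. A finite covering $p\colon N\to M$ has the *double point manifold*
$$D(p):=\{\{x,y\}\subset N \mid x\ne y,\ p(x)=p(y)\}. \tag{1.2}$$
This is a closed $n$–manifold which covers $M$. The double cover by ordered pairs determines a line bundle $\lambda$ over $D(p)$, and we put $t:=w_1(\lambda)$.

The ordered pairs with $p(x)=p(y)$ form the coincidence locus of the two obvious maps $N\times N\to M$. Its components are precisely the Nielsen classes. As in higher codimensional Nielsen theory (cf Koschorke [K]), obstructions must be evaluated on each class separately. Thus we consider the cohomology class
$$H(p):=t^n\in H^n(D(p);\mathbb Z_2) \tag{1.3}$$
and not just its total value. This is Akhmetiev's controlled stable Hopf invariant (cf [Me]).

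**Theorem 1.4.** *Assume $n\ge3$. The solenoid $X$ embeds in $\mathbb R^{2n}$ if and only if neither of the following conditions holds.*

(a) *$n$ is a power of $2$, and $w_1(M_i)^n\ne0$ for all $i$.*

(b) *$n+1$ is a power of $2$, all but finitely many $d_i$ are odd, and $H(p_i)\neq0$ for infinitely many $i$.*

The embeddings are constructed in Section 3, and they are ruled out in cases (a) and (b) in Section 4. The following consequences are deduced in Section 5.

**Corollary 1.5.** *Assume $n\ge3$.*

(i) *All $n$–dimensional solenoids embed in $\mathbb R^{2n}$ if and only if neither $n$ nor $n+1$ is a power of $2$.*

(ii) *All those with orientable stages do so if and only if $n+1$ is not a power of $2$.*

(iii) *All homogeneous ones do so if and only if $n$ is not a power of $2$.*

**Corollary 1.6.** *There is a tower of threefold coverings of closed orientable hyperbolic $3$–manifolds whose limit does not embed in $\mathbb R^6$. There is a tower of threefold coverings of closed stably parallelizable $7$–manifolds whose limit does not embed in $\mathbb R^{14}$.*

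Melikhov [Me] asked for nonembeddable limits of stably parallelizable manifolds in dimensions $2$, $3$ and $7$. Akhmetiev's example answers this for $n=3,7$. Corollary 1.6 shows that the phenomenon occurs even among solenoids.

The parity condition in (b) reflects the fact that embeddability cannot be tested one stage at a time.

**Example 1.7.** Let $n=2^k-1\ge3$ and $M=\mathbb RP^n\#\mathbb RP^n$. Unwrapping the first summand yields a double covering $p\colon M\to M$ with $H(p)\ne0$. By Proposition 2.2 below, no iterate of $p$ lifts to an embedding into the normal bundle of $M$ in $\mathbb R^{2n}$. Nevertheless the limit of the tower $p_i=p$ embeds in $\mathbb R^{2n}$.

In dimension two we obtain the following (see Section 6).

**Theorem 1.8.** *Assume $n=2$. If all $M_i$ have odd Euler characteristic, then $X$ does not embed in $\mathbb R^4$. If $M_0$ is orientable of genus at least $2$, then $X$ embeds in $\mathbb R^4$ in each of the following cases:*

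(i) *the degrees $d_i$ are bounded;*

(ii) *$X$ is the universal hyperbolic solenoid, ie every subgroup of finite index in $\pi_1(M_0)$ contains some $\pi_1(M_i)$.*

We do not settle the two-dimensional case in general. In particular we do not know whether *every* solenoid over an orientable surface embeds in $\mathbb R^4$ (for earlier partial results see Clark–Fokkink [CF]).

**Conventions 1.9.** Embeddings of $X$ are topological; embeddings and immersions of manifolds are smooth. The projections are denoted by $q_i\colon X\to M_i$. We use the same symbol for a bundle or a map and for its pullbacks along coverings. Euler classes have twisted integer coefficients, and $\bar w_j$ denotes the dual Stiefel–Whitney classes.

For $i<j$ put $D_{ij}:=D(M_j\to M_i)$. Given $l\ge j$ and a component $C$ of $D_{ij}$, the *part of $D_{il}$ over $C$* consists of the pairs whose images in $M_j$ form a pair in $C$. It covers $C$ with degree $\deg(M_l\to M_j)^2$, compatibly with $\lambda$.

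## 2 Euler classes of double point manifolds

In this section we compute the obstruction which is attached to a single Nielsen class.

**Lemma 2.1.** *Let $C$ be a closed $n$–manifold, $n\geq 2$, and let $\nu$ be an $n$–plane bundle over $C$ such that $\nu\oplus TC$ is trivial.*

(i) *For every line bundle $\lambda$ over $C$, with $t=w_1(\lambda)$, we have*
$$w_n(\nu\otimes\lambda)=c_n\,t^n,\qquad c_n:=\tbinom{2n+1}{n}.$$
*The integer $c_n$ is odd precisely when $n+1$ is a power of $2$.*

(ii) *The class $\bar w_1\bar w_{n-1}$ equals $w_1^n$ if $n$ is a power of $2$, and vanishes otherwise.*

**Proof.** Wu's formulas give $\bar w_j u=\chi(Sq^j)u$ for $u\in H^{n-j}(C;\mathbb Z_2)$, where $\chi$ is the conjugation of the Steenrod algebra. Hence
$$w_n(\nu\otimes\lambda)=\sum_j\bar w_j\,t^{n-j}=\sum_j\chi(Sq^j)\,t^{n-j}.$$
This is a multiple of $t^n$ by a constant which depends only on $n$. Taking $C=\mathbb RP^n$ identifies the constant with the coefficient of $t^n$ in $(1+t)^{-n-2}$, ie with $c_n$ mod $2$. It is odd if and only if $n$ and $n+1$ have no binary digit in common.

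Claim (ii) follows since $\chi(Sq)u=u+u^2+u^4+\cdots$ for classes $u$ of degree one. ∎

**Proposition 2.2.** *Let $\nu$ be the normal bundle of an embedding of a closed connected $n$–manifold $M$ in $\mathbb R^{2n}$. Let $p$ be a finite covering of $M$ and let $C$ be a component of $D(p)$.*

(i) *If $n$ is even, the Euler class $e(\nu\otimes\lambda)$ vanishes on $C$ if and only if $e(\nu)=0$.*

(ii) *If $n$ is odd, it vanishes on $C$ if and only if $c_nt^n[C]=0$.*

**Proof.** We have $w_1(\nu\otimes\lambda)=w_1(C)+nt$. By Poincaré duality the Euler class therefore lies in the zeroth homology group of $C$ with coefficients twisted by $nt$.

If $nt=0$ on $C$, this group is $\mathbb Z$, and it injects under pullback to the double cover by ordered pairs. There $\lambda$ is trivial, so the Euler number becomes a nonzero multiple of the Euler number of $\nu$. This proves (i). It also proves (ii) when $t|C=0$, since the Euler class of an odd-dimensional bundle has order at most $2$.

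In the remaining case the group is $\mathbb Z_2$, and the Euler class is detected by its reduction $w_n(\nu\otimes\lambda)$. Now apply Lemma 2.1. ∎

We also need some classical facts about normal Euler numbers.

**Proposition 2.3.** *Let $M$ be a closed connected manifold of even dimension $n$.*

(i) *If a selftransverse immersion $M\to\mathbb R^{2n}$ has normal Euler number $e$ and $s$ double points, then*
$$e+2s\equiv2\,\bar w_1\bar w_{n-1}[M]\pmod 4 .$$

(ii) *If $n\ge4$ and $\bar w_1\bar w_{n-1}=0$, then $M$ has an embedding in $\mathbb R^{2n}$ with $e=0$.*

**Proof.** Claim (i) is the congruence of Whitney, Mahowald [Ma] and Lannes; see Saeki–Sakuma [SS].

If $M$ is orientable, then $e=0$ for every embedding. Otherwise start from any embedding. It has $e\equiv0\pmod4$ by (i). Inserting a local double point changes $e$ by $\pm2$, with either sign at our disposal. So we reach $e=0$ with an even number of double points. Since $M$ is nonorientable, Whitney's trick [W] removes them in pairs by a regular homotopy. ∎

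## 3 Fiberwise embeddings

Throughout this section $n\ge3$. Given a finite covering $p\colon N\to K$ and an $n$–plane bundle $\nu$ over $K$, a map $f\colon N\to\nu$ over $K$ determines the *difference section*
$$\{x,y\}\longmapsto f(x)-f(y)$$
of $\nu\otimes\lambda$ over $D(p)$. It has no zeros precisely when $f$ is injective on every fiber. Obstruction theory for such maps goes back to Hansen [H] and Duvall–Husch [DH]. We use it in the following standard form.

**Lemma 3.1.** *Let $(K,L)$ be a finite CW pair of dimension at most $n$, and let $f$ be defined and fiberwise injective over $L$. Then $f$ has a fiberwise injective extension over $K$ if and only if the relative Euler class of its difference section vanishes on $(D(p),D(p)|L)$. The same holds for maps into an open disk bundle of $\nu$, centered at an arbitrary section.*

**Proof.** We have to extend a section of a bundle whose fiber is a space of ordered configurations in $\mathbb R^n$, or in an open $n$–disk. This space is $(n-2)$–connected. The differences of pairs of points map its homotopy group $\pi_{n-1}$ isomorphically onto a sum of copies of $\pi_{n-1}(\mathbb R^n-\{0\})$, one for each unordered pair (cf Fadell–Neuwirth [FN]). So the only obstruction is the primary one. Its coefficient system is the direct image, under $D(p)\to K$, of the orientation system of $\nu\otimes\lambda$, and the obstruction corresponds to the relative Euler class. ∎

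For a solenoid it suffices that these obstructions die further up in the tower.

**Theorem 3.2.** *Let $\nu$ be a Euclidean $n$–plane bundle over $M=M_0$. Assume that for every $j\geq 1$ there is an $l>j$ such that $e(\nu\otimes\lambda)$ vanishes on the part of $D_{0l}$ over each component of $D_{0j}$. Then there is an embedding $X\to\nu$ over $M$.*

**Proof.** After passing to a subsequence of the tower we may assume that $l=j+1$.

As $n\ge3$, the manifold $M$ contains two disjoint connected graphs, each of which carries all of $\pi_1(M)$. Let $N_0$ and $N_1$ be disjoint closed regular neighborhoods of them. Put $N_j:=N_{j\bmod 2}$ and $A_j:=M-\operatorname{int}N_j$. Then
$$N_j\subset A_{j-1}=A_{j+1},\qquad A_j\cup A_{j+1}=M.$$
Every component of a finite covering of $A_j$ has nonempty boundary. So by Lemma 3.1 every finite covering of $M$ maps into $\nu$ over $M$, fiberwise injectively over $A_j$, and with arbitrarily small norm.

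We will construct maps $g_j\colon M_j\to\nu$ over $M$ and numbers $\varepsilon_j>0$, with $\varepsilon_{j+1}\le\varepsilon_j/2$, such that:

1. over $A_j$, distinct points in a fiber of $M_j$ have $g_j$–images at distance greater than $20\varepsilon_j$;
2. over $A_j$ we have $|g_{j+1}-g_j|<\varepsilon_j$;
3. over $N_j$ we have $|g_{j+1}-g_{j-1}|<2\varepsilon_{j-1}$, for $j\ge1$.

Start with $g_0=0$ and $\varepsilon_0=1$. Let $g_1$ have norm less than $1$ and be fiberwise injective over $A_1$, and choose $\varepsilon_1$ accordingly. Now assume that $g_j$ and $\varepsilon_j$ are given, $j\ge1$.

**Step I.** Choose $u\colon M_{j+1}\to\nu$ over $M$ with $|u|<\varepsilon_j$, fiberwise injective over $A_{j+1}$. Put $g':=g_j+u$, and consider two distinct points in a fiber of $M_{j+1}\to M$.

If their images in $M_j$ differ, then $g'$ separates them over $A_j$, by (1). If their images in $M_j$ agree, then $g'$ separates them over $A_{j+1}$. Thus $g'$ is fiberwise injective over $A_j\cap A_{j+1}$, and in particular over $\partial N_j$. Moreover $|g'-g_{j-1}|<2\varepsilon_{j-1}$ over $N_j$, by (2) for the index $j-1$.

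**Step II.** We modify $g'$ over the interior of $N_j$. Apply Lemma 3.1 to the covering $M_{j+1}|N_j\to M_{j-1}|N_j$, relative to the boundary, and to the open disks of radius $2\varepsilon_{j-1}$ centered at $g_{j-1}$. The double point space of this covering is a union of pieces $C|N_j$, where $C$ is a component of $D_{0,j+1}$. We check that the relative Euler class of the difference section of $g'$ vanishes on each piece.

If the pairs in $C$ have equal images in $M_j$, then this section has no zeros over $N_j\subset A_{j+1}$, and we are done.

Otherwise it has no zeros over $A_j$. Its relative Euler class is then sent to $e(\nu\otimes\lambda)|C=0$ by the homomorphism
$$H^n(C|N_j,\,C|\partial N_j)\cong H^n(C,\,C|A_j)\longrightarrow H^n(C)$$
(with twisted coefficients). Since $N_j$ carries $\pi_1(M)$, the space $C|N_j$ is connected and carries $\pi_1(C)$. So the inclusion $C|N_j\subset C$ induces an isomorphism on $H_0$ for all local coefficients. By Poincaré duality the displayed homomorphism is bijective, and the relative class vanishes.

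Let $g_{j+1}$ be the resulting map over $N_j$, and let it equal $g'$ over $A_j$. Then (2) and (3) hold. Over $N_j$, the disks which belong to different points of a fiber of $M_{j-1}$ are disjoint, by (1) for the index $j-1$. Hence $g_{j+1}$ is fiberwise injective over $N_j\cup(A_j\cap A_{j+1})=A_{j+1}$. A sufficiently small $\varepsilon_{j+1}$ completes the induction.

**Step III.** By (2) and (3) we have $|g_{k+1}-g_k|<3\varepsilon_{k-1}$ everywhere, for $k\geq 1$. So the maps $g_kq_k$ converge uniformly to a map $g\colon X\to\nu$ over $M$. Over $A_j$ we get
$$|g-g_jq_j|\le\varepsilon_j+3\sum_{k\ge j}\varepsilon_k\le7\varepsilon_j .$$
Given distinct points of $X$ over $b\in M$, choose $j$ such that their images in $M_j$ differ and $b\in A_j$. Then $g$ separates them, by (1). Since $X$ is compact, $g$ is an embedding. ∎

**Proof of Theorem 1.4, existence of embeddings.** Assume that neither (a) nor (b) holds. We may discard finitely many stages of the tower. The normal bundle $\nu$ of an embedding $M_0\subset\mathbb R^{2n}$ embeds in $\mathbb R^{2n}$ as a tubular neighborhood. So it suffices to verify the hypothesis of Theorem 3.2 for such a bundle.

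Let $n$ be even. By Lemma 2.1(ii) we may assume that $\bar w_1\bar w_{n-1}=0$ on $M_0$. Choose an embedding with $e(\nu)=0$ (cf Proposition 2.3). Then all the relevant Euler classes vanish by Proposition 2.2(i).

Let $n$ be odd, and choose any embedding. By Proposition 2.2(ii) we have to examine the classes $c_nt^n$. If $n+1$ is not a power of $2$, they all vanish. Otherwise (b) can fail in two ways.

Suppose first that $H(p_i)=0$ for almost all $i$. We may assume that this holds for all $i$. Each component of $D_{0l}$ maps to some $D(p_i)$, compatibly with $\lambda$: take for $M_i$ the last stage at which the two points agree. Hence $t^n=0$ on $D_{0l}$.

Suppose finally that infinitely many $d_i$ are even. Let $C'\subset D_{0l}$ be a component which lies over a component $C\subset D_{0j}$. The double cover of $C'$ by ordered pairs covers $M_l$. Therefore
$$\deg(M_l\to M_0)\quad\text{divides}\quad 2\deg(C'\to C)\deg(C\to M_0).$$
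For fixed $j$ and large $l$ this forces $\deg(C'\to C)$ to be even, for all $C$ and $C'$. Then $t^n[C']=0$, as required. ∎

## 4 Obstructions to arbitrary embeddings

In this section $n\ge2$, and $g\colon X\to\mathbb R^{2n}$ is any embedding. We show that the obstructions of Section 2 can be recovered from $g$, although $g$ need not be related to any normal bundle.

Choose selftransverse immersions $h_l\colon M_l\to\mathbb R^{2n}$ such that $h_lq_l$ converges uniformly to $g$. Lift a Riemannian metric from $M_0$ to all stages, and fix $r>0$ such that $2r$ is less than the injectivity radius of $M_0$. The exponential maps of the stages are compatible. They define a point $\exp_xv\in X$ for every $x\in X$ and every tangent vector $v$ of $M_0$ at $q_0(x)$. By compactness,
$$\mu:=\min\{\,|g(\exp_xv)-g(\exp_x(-v))| \;:\; x\in X,\ |v|=r\,\}>0 .$$
Fix $i$ so large that $|h_lq_l-g|<\mu/8$ for all $l\ge i$.

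For $l\ge i$ let $B_l$ denote the tangent disk bundle of radius $r$ over the fiber product $M_l\times_{M_i}M_l$. Consider the map
$$\Phi_l\colon B_l\to\mathbb R^{2n},\qquad \Phi_l(x,y,v):=h_l(\exp_xv)-h_l(\exp_y(-v)). \tag{4.1}$$
It changes sign under the involution $(x,y,v)\mapsto(y,x,-v)$.

Note that $B_i$ is the tangent disk bundle of $M_i$. It is an oriented $2n$–manifold, and $B_l$ covers it. On $\partial B_i$ we have $|\Phi_i|>3\mu/4$, while $\Phi_l$ differs from the pullback of $\Phi_i$ by less than $\mu/2$. So these two maps are equivariantly homotopic through maps without zeros on $\partial B_l$. Let $m\in\mathbb Z$ be the degree of $\Phi_i$ at the origin.

**Lemma 4.2.** (i) *On a component of $B_l$ which covers $B_i$ with degree $d$, the map $\Phi_l$ has degree $dm$ at the origin.*

(ii) *Over a component $C$ of $D_{il}$, the mod $2$ number of orbits of zeros of $\Phi_l$ equals $c_nt^n[C]$.*

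**Proof.** Claim (i) follows from the homotopy just described.

For (ii), the Borel construction on $B_i$ is the disk bundle of $TM_i\otimes\lambda$ over $M_i\times\mathbb RP^\infty$. The map $\Phi_i$ defines a section of $2n\lambda$ over it which has no zeros on the sphere bundle. By the Thom isomorphism its relative mod $2$ Euler class is the product of the Thom class with some $c\in H^*(M_i;\mathbb Z_2)[t]$. Restriction to the zero section yields
$$c\cdot w_n(TM_i\otimes\lambda)=t^{2n}.$$
The second factor is monic in $t$, hence not a zero divisor. If $\nu$ is the normal bundle of an embedding $M_i\subset\mathbb R^{2n}$, then $w_n(\nu\otimes\lambda)$ solves the same equation. Thus $c=w_n(\nu\otimes\lambda)$.

Now pull back along the map $C\to M_i\times\mathbb RP^\infty$ given by the projection and by $\lambda$, and apply Lemma 2.1. ∎

**Lemma 4.3.** *We have $m=0$. Moreover, let $j>i$ and let $C$ be a component of $D_{ij}$. For all large $l$, the class $c_nt^n$ vanishes on the part of $D_{il}$ over $C$.*

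**Proof.** Consider the compact set of triples $(x,y,v)$ with $x,y\in X$, $\{q_j(x),q_j(y)\}\in C$ and $|v|\le r$. On this set $\exp_xv\ne\exp_y(-v)$. Indeed, for $v\neq0$ these points have different images in $M_0$, and for $v=0$ they have different images in $M_j$.

As $g$ is injective, the distance between their $g$–images has a positive lower bound. So for large $l$ the map $\Phi_l$ has no zeros over $C$. Both claims now follow from Lemma 4.2, since $D_{ij}$ is nonempty. ∎

**Proof of Theorem 1.4, nonexistence of embeddings.** Assume (b). Choose $j>i$ such that $H(p_{j-1})\ne0$ and $d_k$ is odd for all $k\ge j$. Then $D(p_{j-1})\subset D_{ij}$ has a component $C$ with $t^n[C]\ne0$. The part of $D_{il}$ over $C$ covers $C$ with odd degree, so $t^n$ is nonzero on it for every $l$. Since $c_n$ is odd, this contradicts Lemma 4.3.

Assume (a). Then $n$ is even, and so is $c_n$. Take $l$ so large that the two points of each double point pair of $h_l$ have images in $M_i$ at distance less than $2r$. This is possible because $g$ is injective and $X$ is compact.

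The assignment $(x,y,v)\mapsto(\exp_xv,\exp_y(-v))$ maps the interior of $B_l$ diffeomorphically onto the set of all pairs whose images in $M_i$ are at distance less than $2r$. So the zeros of $\Phi_l$ consist of the points $(x,x,0)$ and of one free orbit of nondegenerate zeros for each double point of $h_l$. By Lemma 4.2(ii), an even number of double points comes from the components with $x\ne y$.

It remains to examine the component $x=y$, ie the tangent disk bundle of $M_l$. There $\Phi_l$ has degree $0$, by Lemmas 4.2(i) and 4.3. Near the zero section $\Phi_l$ is approximated by $v\mapsto2\,dh_l(v)$. Hence the zero section contributes $\pm e$ to the degree, where $e$ is the normal Euler number of $h_l$. The remaining zeros come in pairs $(x,x,\pm v)$. The two zeros in a pair have the same sign, because $n$ is even and so both involutions preserve orientations.

Altogether $e+2s\equiv0\pmod4$, where $s$ is the total number of double points of $h_l$. By Proposition 2.3(i) and Lemma 2.1(ii) we obtain $w_1(M_l)^n=0$. This contradicts (a). ∎

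## 5 The exceptional dimensions

Condition (a) is easy to realize, as in Duvall–Husch [DH]. For $n=2^k$ take $M_0=\mathbb RP^n\#(S^1\times S^{n-1})$ and its cyclic coverings of degrees $3^i$. All stages have $w_1^n\ne0$, and the coverings are regular. Condition (b) requires irregular coverings.

**Proposition 5.1.** *For every $n\ge3$ there is a tower of threefold coverings over $M_0=\mathbb RP^n\#(S^1\times S^{n-1})$ such that $H(p_i)\ne0$ for all $i$.*

**Proof.** Suppose that $M=\mathbb RP^n\#Q$, where $Q$ has positive first Betti number. Map $\pi_1(M)=\mathbb Z_2*\pi_1(Q)$ onto the symmetric group $S_3$, sending the generator of $\mathbb Z_2$ to a transposition and $\pi_1(Q)$ onto the alternating group. Let $p\colon M'\to M$ be the corresponding connected threefold covering.

The manifold $D(p)$ is also a threefold covering of $M$. Ordering two points in a fiber amounts to choosing a cyclic order of all three. So $t$ is the pullback of the sign character $\sigma\in H^1(M;\mathbb Z_2)$. This character comes from the generator of $H^1(\mathbb RP^n;\mathbb Z_2)$ via the collapsing map. Hence
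$$t^n[D(p)]=3\,\sigma^n[M]\ne0 .$$

The transposition fixes one sheet, so $M'$ contains a copy of the punctured projective space. Thus $M'=\mathbb RP^n\#Q'$. By the transfer, $Q'$ again has positive first Betti number, and we can iterate. ∎

**Proof of Corollary 1.5.** Claims (i) and (ii) follow from Theorem 1.4 and the two constructions above. Note that the tower in Proposition 5.1 is orientable when $n$ is odd.

Towers of regular coverings of $M_0$ have homogeneous limits (cf McCord [Mc]). This gives the counterexamples in (iii). Conversely, every homogeneous solenoid is homeomorphic to the limit of a tower of regular coverings (cf Fokkink–Oversteegen [FO]). If $p$ is regular of odd degree, the ordered pairs in $D(p)$ form the graphs of the deck transformations $\gamma\ne1$. The involution interchanges the graphs of $\gamma$ and $\gamma^{-1}\neq\gamma$. Hence $t=0$, and (b) cannot hold. ∎

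**Proof of Corollary 1.6.** For $n=7$ the stages in Proposition 5.1 are stably parallelizable, and (b) holds.

For $n=3$ choose a map of degree one from a closed orientable hyperbolic $3$–manifold onto $M_0$. Such a map exists for every closed orientable $3$–manifold (cf Boileau–Wang [BW]). Pull back the tower of Proposition 5.1. The new stages are connected since the map is onto on fundamental groups. The numbers $t^3[D(p_i)]$ are unchanged, so (b) holds again. ∎

## 6 Surfaces

For $n=2$ the configuration spaces in Lemma 3.1 are aspherical, and the Euler class is only the abelian part of the obstruction. A $d$–fold covering of a surface $\Sigma$ admits a fiberwise injective map to $\mathbb C$ if and only if its monodromy $\rho\colon\pi_1(\Sigma)\to S_d$ lifts to the braid group $B_d$. In this case we call the covering *braided*.

Cyclic coverings of orientable surfaces are braided, since they have the form $\{(x,z)\mid z^d=f(x)\}$ for some $f\colon\Sigma\to S^1$. The next result combines stable lifting (cf Funar–Pagotto [FP]) with a pigeonhole argument of Dunfield and Thurston [DT]. We include a proof.

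**Proposition 6.1.** *For every $d$ there is a number $g(d)$ such that all coverings of degree at most $d$ of closed orientable surfaces of genus at least $g(d)$ are braided.*

**Proof.** It suffices to treat one degree $d$. Let $P_d\subset B_d$ be the pure braid group.

**Step I.** *For any genus, the $\rho$–images of the standard generators have lifts $\tilde a_k,\tilde b_k\in B_d$ such that $\beta:=\prod[\tilde a_k,\tilde b_k]$ lies in $[P_d,P_d]$.*

The abelianization of $P_d$ is free on the unordered pairs of strands, via linking numbers. The class of $\beta$ in it is an obstruction cochain for the Euler class of $\mathbb C\otimes\lambda$ over the double point surface. Multiplying the lifts by pure braids changes this cochain by an arbitrary coboundary. The double point surface is closed and oriented, so the Euler class vanishes by the argument for Proposition 2.2(i). This proves the claim.

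**Step II.** *If the genus is at least $(d!)^2$, then $\Sigma$ contains a one-holed torus over which the covering is trivial.*

Consider $d!$ disjoint pairs $(a_k,b_k)$ of simple closed curves in a connected subsurface, each pair meeting transversally in one point. Join a base point to the curves $b_k$ by arcs which are otherwise disjoint from each other and from all the curves. Order and orient the resulting loops $x_1,\dots,x_{d!}$ so that every product $x_{i+1}\cdots x_j$ is represented by the band sum of $b_{i+1},\dots,b_j$.

Two of the $d!+1$ initial products $1,\ x_1,\ x_1x_2,\dots$ have the same image in $S_d$. So some band sum has trivial monodromy. It is a simple closed curve which meets one of the $a_k$ transversally in one point.

Apply this observation in each of $d!$ disjoint subsurfaces of genus $d!$. We obtain $d!$ disjoint pairs $(a_k,b_k)$ in which all the $a_k$ have trivial monodromy. A second application yields two curves with trivial monodromy which meet once. Their regular neighborhood is the required torus.

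**Step III.** Iterating Step II, write $\Sigma$ as a connected sum of a surface $\Sigma'$ of genus less than $(d!)^2$ and of tori over which the covering is trivial. Only finitely many monodromies can occur on such surfaces $\Sigma'$. So Step I yields a braid $\beta$ for $\Sigma'$ which is a product of at most $c$ commutators in $P_d$, where $c$ depends only on $d$.

If $\Sigma$ has genus at least $(d!)^2+c$, there are at least $c$ tori. We may lift their generators to arbitrary pure braids, and we choose these so as to cancel $\beta$. ∎

**Proof of Theorem 1.8.** The first claim is case (a) of Section 4, since $w_1^2[M_i]$ is the Euler characteristic mod $2$.

Now let $M_0$ be orientable. Suppose that all $p_i$ are braided, by maps $u_i\colon M_{i+1}\to\mathbb C$. For a sufficiently rapidly decreasing sequence $\varepsilon_i>0$, the map
$$\Big(q_0,\ \sum_i\varepsilon_i\,u_iq_{i+1}\Big)\colon X\longrightarrow M_0\times\mathbb C\subset\mathbb R^4$$
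is an embedding. Indeed, if two points of a fiber first differ in $M_{i+1}$, then the earlier terms agree on them, and the $i$th term outweighs all later ones.

In case (i) the genus of $M_i$ tends to infinity. By Proposition 6.1 almost all $p_i$ are braided, and we discard the others.

In case (ii) we may replace the tower by any other cofinal one. Suppose that we have reached a subgroup $\Gamma\subset\pi_1(M_0)$ of finite index by a sequence of braided coverings. Given $i$, let $d$ be the index of $\Gamma\cap\pi_1(M_i)$ in $\Gamma$. Pass first to a cyclic covering of genus at least $g(d)$, with group $\Lambda\subset\Gamma$. Then pass to $\Lambda\cap\pi_1(M_i)$, which has index at most $d$ in $\Lambda$. Both coverings are braided. Doing this for $i=1,2,\dots$ produces a cofinal tower of braided coverings. ∎
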